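\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\mc}{\mathrel{-\!\!\circ\!\!-}}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bJ}{\mathbf J}\newcommand{\bF}{\mathbf F}\newcommand{\bD}{\mathbf D}
\newcommand{\bU}{\mathbf U}\newcommand{\bO}{\mathbf O}\newcommand{\bS}{\mathbf S}
\newcommand{\Ry}{R_{\cX\cY}}\newcommand{\Rz}{R_{\cX\cZ}}
\newcommand{\E}{\mathbb E}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$}

\title{The Private Key Capacity Region for Three Terminals\\ Beyond Deterministic Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three terminals observe correlated sources, and the first is to share a private key with each of the other two. We tighten the outer and inner bounds of Ye and Narayan, and determine the capacity region whenever the first terminal observes a sufficient statistic for a hidden variable that renders the other two independent. We also show that the region is not additive over independent sources.
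\end{abstract}

\section{Introduction}

Let terminals $\cX$, $\cY$, $\cZ$ observe i.i.d.\ repetitions of random variables (rvs) $X$, $Y$, $Z$, and let them converse without limit over a public channel. Terminal $\cX$ seeks two private keys (PKs) at once: one shared with $\cY$ and hidden from $\cZ$, the other shared with $\cZ$ and hidden from $\cY$. Ye and Narayan \cite{YN} bounded the region of achievable rates from both sides. They showed that the bounds meet if $Y$ and $Z$ are deterministically correlated, that is, independent given a common function.

Our main results are a new single-letter outer bound and the exact region for a larger class of sources, in which the pair $(Y,Z)$ can have any distribution. On this class, each bound of \cite{YN} can miss the largest sum rate by a factor arbitrarily close to two. We also enlarge their inner bound, strictly so for almost every source. The region for a general source remains open, and our last theorem identifies an obstacle: correlated randomness at $\cY$ and $\cZ$ that yields no key by itself can enlarge the region of another source.

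The closest later work is that of Salimi, Salmasizadeh and Aref \cite{SSA}. They restrict the discussion to one round in one direction, give inner and outer bounds, and find the region when $X,Y,Z$ form a Markov chain. The models solved in \cite{ZLLW,ZLLS} hide at most one key from the holder of the other, and the bounds in \cite{GK} concern keys hidden from one common eavesdropper. To our knowledge, the outer bound of \cite{YN} had been neither improved nor shown to be loose.

Our converse uses an auxiliary receiver, a device brought to key agreement by Gohari and Anantharam \cite{GA}, within a quantity that public discussion cannot increase (cf.\ \cite{CMS,GA}). Similar combinations of conditional informations occur in \cite{MMRV,PP}. Other borrowed tools are credited where they are used.

\section{Statement of Results}

We use the model of \cite{YN}, which follows \cite{CN}. All alphabets are finite, logarithms are to base 2, and $h$ is the binary entropy function. The terminals observe $\bX=X^n$, $\bY=Y^n$, $\bZ=Z^n$, the components of a discrete memoryless multiple source. They take turns broadcasting messages $F_1,F_2,\dots$, each a function of the sender's observation and the earlier messages. The whole transcript is $\bF$. There is no randomization.

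An $\varepsilon$-PK for $\cX$ and $\cY$ consists of rvs $K_1=K_1(\bX,\bF)$ and $L_1=L_1(\bY,\bF)$ with values in a finite set $\mathcal K_1$, such that
\[
\Pr\{K_1\ne L_1\}\le\varepsilon,\qquad \tfrac1n I(K_1\wedge \bF,\bZ)\le\varepsilon,\qquad \tfrac1n H(K_1)\ge\tfrac1n\log|\mathcal K_1|-\varepsilon .
\]
An $\varepsilon$-PK $(K_2,L_2)$ for $\cX$ and $\cZ$ is defined by exchanging $\cY$ and $\cZ$. The pair $(\Ry,\Rz)$ is \emph{achievable} if one transcript yields both keys, with $\varepsilon=\varepsilon_n\to0$, $\frac1nH(K_1)\to\Ry$ and $\frac1nH(K_2)\to\Rz$. The achievable pairs form the \emph{PK-capacity region} $C_{PK}$, which is closed and convex. Rates are always nonnegative.

Let $U_{mcf}$ be the maximal common function of $Y$ and $Z$. The outer bound of \cite{YN} consists of the single-key bounds of \cite{AC},
\begin{equation}\label{ind}
\Ry\le I(X\wedge Y|Z),\qquad \Rz\le I(X\wedge Z|Y),
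\end{equation}
together with
\begin{equation}\label{old}
\Ry+\Rz\le I(X\wedge Y,Z|U_{mcf}).
\end{equation}
(In \cite{YN} the right side is $I(X\wedge Y,Z)-\max I(U\wedge X)$, over $U$ with $U\mc Y\mc XZ$ and $U\mc Z\mc XY$. The conditional law of such a $U$ depends on $(X,Y,Z)$ only through $U_{mcf}$, so the two forms agree.)

\hd{Theorem 1} ({\it Outer bound for $C_{PK}$}): Every achievable pair satisfies (\ref{ind}) and, for every finite-valued rv $J$ jointly distributed with $(X,Y,Z)$,
\begin{equation}\label{psi}
\Ry+\Rz\le\psi(J):= I(X\wedge Y,Z|J)+I(J\wedge Y|Z)+I(J\wedge Z|Y)+I(J\wedge X|Y,Z).
\end{equation}

The choice $J=U_{mcf}$ gives (\ref{old}). Since $\psi(J)$ is a constant plus $H(X|J)+H(Y|J)+H(Z|J)-2H(X,Y,Z|J)$, the support lemma \cite[App.~C]{EK} shows that its minimum is attained by a $J$ with at most $|\cX||\cY||\cZ|$ values.

Call a finite-valued $U=(U_1,\dots,U_m)$ \emph{interactive} if for each $t$ there is an $O_t\in\{X,Y,Z\}$ with $U_t\mc (O_t,U^{t-1})\mc XYZ$.

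\hd{Theorem 2} ({\it Inner bound for $C_{PK}$}): For every interactive $U$, the region $C_{PK}$ contains all pairs with
\begin{equation}\label{inner}
\begin{gathered}
\Ry\le I(X\wedge Y|Z,U),\qquad \Rz\le I(X\wedge Z|Y,U),\\
\Ry+\Rz\le I(X\wedge Y,Z|U)-I(Y\wedge Z|U).
\end{gathered}
\end{equation}

The inner bound of \cite{YN} is the convex hull of two such regions, in which $U$ is the minimal sufficient statistic of $Y$ for $Z$, or of $Z$ for $Y$. The case of constant $U$ is contained in \cite[Theorem 1]{SSA}, which also allows local preprocessing that we do not use. Interactive preprocessing for a single key appears in \cite{GA}.

\hd{Theorem 3} ({\it Capacity region}): Let $U$ be a common function of $Y$ and $Z$, possibly constant. Suppose that some finite-valued rv $J$ satisfies
\begin{equation}\label{cond}
Y\mc (J,U)\mc Z,\qquad J\mc (X,U)\mc YZ,\qquad J\mc YZ\mc X .
\end{equation}
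Then $C_{PK}$ is the set of pairs that satisfy (\ref{ind}) and
\begin{equation}\label{cap}
\Ry+\Rz\le I(X\wedge Y,Z|U)-I(Y\wedge Z|U).
\end{equation}

Deterministic correlation is the case $U=U_{mcf}$ with $J$ constant. The right side of (\ref{cap}) also equals $I(X\wedge Y|Z)+I(X\wedge Z|Y)-I(Y\wedge Z|X,U)$. Hence, under (\ref{cond}) with $U=U_{mcf}$, the outer bound of \cite{YN} is tight if and only if $I(Y\wedge Z|U)=0$ or $I(Y\wedge Z|X,U)=0$.

\hd{Corollary 1:} Let $Y$ and $Z$ be independent given a finite-valued rv $\Theta$. Let $S=S(Y,Z)$ be sufficient for $\Theta$, i.e., $\Theta\mc S\mc YZ$. If $S$ is also a function of $X$, then $C_{PK}$ is given by (\ref{ind}) and
\[
\Ry+\Rz\le I(X\wedge Y,Z)-I(Y\wedge Z).
\]

\hd{Example 1:} Let $Y,Z$ be bits with a positive pmf $(p_{yz})$ such that $p_{00}p_{11}\ge p_{01}p_{10}$. Let $X$ be any rv that determines $S=\min\{Y,Z\}$. Set $\Theta=0$ when $S=0$. When $S=1$, set $\Theta=0$ with probability $p_{01}p_{10}/(p_{00}p_{11})$, and $\Theta=1$ otherwise. Both conditional laws of $(Y,Z)$ given $\Theta$ are products, so Corollary 1 applies.

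In particular, let $Y,Z$ be uniform with $\Pr\{Y\ne Z\}=p\in(0,\frac12)$, and let $X=Y+Z\in\{0,1,2\}$. Then
\[
C_{PK}=\{\Ry\le h(p),\ \ \Rz\le h(p),\ \ \Ry+\Rz\le 2h(p)-p\}.
\]
The inner and outer bounds of \cite{YN} have largest sum rates $h(p)$ and $\min\{2h(p),\,h(p)+1-p\}$, so both are loose. At $p=\frac14$ they give $0.811$ and $1.561$, while the true value is $1.373$. As $p\to0$, the inner bound falls short by a factor tending to two.

\hd{Example 2:} Let $A,B,W$ be fair bits and let $N$ be Bernoulli($p$), $0<p<\frac12$, all independent. Put $X=(A\oplus B,W)$, $Y=(A,W\oplus N)$ and $Z=(B,W)$. Corollary 1 with $\Theta=S=W$ shows that the largest sum rate is $1+h(p)$. The outer bound of \cite{YN} allows $2$, which is too large by a factor tending to two as $p\to0$.

No larger factor is possible in either example, because the inner bound of \cite{YN} attains each bound in (\ref{ind}) separately.

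\hd{Corollary 2:} Fix three alphabets with at least two letters each.

(a) The outer bound of \cite{YN} is strictly larger than $C_{PK}$ on a nonempty open set of pmfs.

(b) The inner bound of \cite{YN} is strictly smaller than $C_{PK}$ for Lebesgue-almost every pmf.

\hd{Theorem 4} ({\it Nonadditivity of $C_{PK}$}): Let $(Y,Z)$ be uniform on $\{(0,0),(1,0),(0,1)\}$, let $X=Y+Z$, and put $h_*=H(X)=h(\frac13)$.

(a) No achievable pair has $\Ry+\Rz=h_*$.

(b) There is a pair $(Y',Z')$, independent of $(X,Y,Z)$, such that $(h_*/2,h_*/2)$ is achievable for the source $(X,(Y,Y'),(Z,Z'))$.

\medskip
By (\ref{ind}), the source $(\text{constant},Y',Z')$ has region $\{(0,0)\}$. Thus no outer bound that is subadditive over independent sources can be tight for every source. In particular, adjoining $(Y',Z')$ leaves $\psi(J)$ unchanged when $J$ is independent of it, so Theorem 1 is not tight for the source in (a).

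\section{Proofs}

For an achievable pair, uniformity gives $\log|\mathcal K_j|=O(n)$. Fano's inequality and secrecy then give
\begin{equation}\label{basic}
\begin{gathered}
H(K_j|L_j)+H(L_j|K_j)=o(n),\quad j=1,2,\\
H(L_1|\bZ,\bF)=n\Ry+o(n),\qquad H(L_2|\bY,\bF)=n\Rz+o(n).
\end{gathered}
\end{equation}

\hd{Proof of Theorem 1:} The bounds (\ref{ind}) are those of \cite{YN}. To prove (\ref{psi}), generate $\bJ=J^n$ by passing the source through the memoryless channel $P_{J|XYZ}$. For a finite-valued rv $G$, put
\[
\Psi(G)=I(\bX\wedge\bY,\bZ|\bJ,G)+I(\bJ\wedge\bY|\bZ,G)+I(\bJ\wedge\bZ|\bY,G)+I(\bJ\wedge\bX|\bY,\bZ,G).
\]
Then $\Psi\ge0$, and $\Psi(\emptyset)=n\psi(J)$. In terms of entropies,
\begin{equation}\label{expand}
\begin{aligned}
\Psi(G)={}&H(\bX,\bJ|G)+H(\bY,\bJ|G)+H(\bZ,\bJ|G)+H(\bY,\bZ|G)+H(\bX,\bY,\bZ|G)\\
&-H(\bJ|G)-H(\bY|G)-H(\bZ|G)-2H(\bX,\bY,\bZ,\bJ|G).
\end{aligned}
\end{equation}
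The difference $\Psi(G)-\Psi(G,V)$ is obtained by replacing each $H(\,\cdot\,|G)$ in (\ref{expand}) with $I(V\wedge\,\cdot\,|G)$. Suppose that $V$ is a function of $G$ and of one terminal's observation. Every term containing that observation then becomes $H(V|G)$, and the coefficients of these terms sum to zero. The remaining terms give
\begin{equation}\label{drop}
\Psi(G)-\Psi(G,V)=
\begin{cases}
I(V\wedge\bY|\bZ,G)+I(V\wedge\bZ|\bJ,G)+I(V\wedge\bJ|\bY,G), & V=V(\bX,G),\\
I(V\wedge\bX|\bJ,G)+I(V\wedge\bJ|\bZ,G), & V=V(\bY,G),\\
I(V\wedge\bX|\bJ,G)+I(V\wedge\bJ|\bY,G), & V=V(\bZ,G).
\end{cases}
\end{equation}
No message increases $\Psi$, so $\Psi(\bF)\le n\psi(J)$.

The second line of (\ref{drop}) can be written as
\[
I(V\wedge\bX,\bJ|G)-I(V\wedge\bZ|G)+\big[I(V\wedge\bZ,\bJ|G)-I(V\wedge\bJ|G)\big].
\]
This is at least $I(V\wedge\bX|G)-I(V\wedge\bZ|G)=H(V|\bZ,G)-H(V|\bX,G)$. Likewise, the third line is at least $H(V|\bY,G)-H(V|\bX,G)$. Apply these two bounds to $(G,V)=(\bF,L_1)$ and to $(G,V)=((\bF,L_1),L_2)$:
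\begin{align*}
n\psi(J)&\ge\Psi(\bF)-\Psi(\bF,L_1,L_2)\\
&\ge H(L_1|\bZ,\bF)-H(L_1|\bX,\bF)+H(L_2|\bY,\bF,L_1)-H(L_2|\bX,\bF,L_1).
\end{align*}
Since $L_1$ is a function of $(\bY,\bF)$, it can be dropped from the third entropy. By (\ref{basic}), the right side is $n(\Ry+\Rz)+o(n)$. \done

\hd{Proof of Theorem 2:} \emph{Step 1: constant $U$.} Take a pair satisfying (\ref{inner}). For $\eta>0$, put
\[
r_1=H(Y|Z)-\Ry+\eta,\qquad r_2=H(Z|Y)-\Rz+\eta .
\]
Then $r_1>H(Y|X,Z)$, $r_2>H(Z|X,Y)$ and $r_1+r_2>H(Y,Z|X)$. Let $F_Y,L_1$ be independent random binnings of $\bY$ at rates $r_1,\Ry$, and let $F_Z,L_2$ be those of $\bZ$ at rates $r_2,\Rz$. By the random-binning proof of the Slepian--Wolf theorem \cite[Ch.~10]{EK}, the binnings can be fixed so that, with vanishing error probability,
\begin{itemize}
\item $(\bY,\bZ)$ is recoverable from $(\bX,F_Y,F_Z)$;
\item $\bY$ is recoverable from $(\bZ,F_Y,L_1)$;
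\item $\bZ$ is recoverable from $(\bY,F_Z,L_2)$.
\end{itemize}
The transcript is $\bF=(F_Y,F_Z)$, from which $\cX$ recovers both keys. Also,
\[
H(L_1|\bZ,\bF)=H(L_1|\bZ,F_Y)\ge H(\bY|\bZ)-H(F_Y)-H(\bY|\bZ,F_Y,L_1)\ge n(\Ry-\eta)-o(n).
\]
Since $\log|\mathcal K_1|=n\Ry+o(n)$, secrecy and uniformity hold with $\varepsilon=\eta+o(1)$. The same is true of the second key. Let $\eta\to0$.

\emph{Step 2: each $U_t$ is a function of $(O_t,U^{t-1})$.} The terminals announce $U$ for every sample and apply Step 1 to the source $((X,U),(Y,U),(Z,U))$. This gives (\ref{inner}). The argument also applies with blocks of samples in place of single samples.

\emph{Step 3: general $U$.} We remove the randomization by the strong functional representation lemma \cite[Theorem 1]{LE}. For finite-valued $A,B$, it provides a finite-valued $\Omega$ independent of $A$, such that $B$ is a function of $(A,\Omega)$ and
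\[
I(A\wedge\Omega|B)=H(B|\Omega)-I(A\wedge B)\le\log(I(A\wedge B)+1)+4 .
\]
In this step, bold letters denote blocks of $k$ i.i.d.\ copies, and $\bS=(\bX,\bY,\bZ)$. Apply the lemma to $A=(\bO_t,\bU^{t-1})$ and $B=\bU_t$ for each $t$. Take the resulting seeds $\Omega=(\Omega_1,\dots,\Omega_m)$ independent of one another and of $\bS$. Generating $\bU_1,\dots,\bU_m$ in turn gives $(\bS,\bU)$ its correct law, and
\begin{align*}
I(\bS\wedge\bU,\Omega)=H(\bU|\Omega)&\le\sum_tH(\bU_t|\bU^{t-1},\Omega_t)=\sum_tI(\bO_t\wedge\bU_t,\Omega_t|\bU^{t-1})\\
&\le\sum_tI(\bO_t\wedge\bU_t|\bU^{t-1})+O(\log k)=I(\bS\wedge\bU)+O(\log k).
\end{align*}
Thus $I(\bS\wedge\Omega|\bU)=O(\log k)$. Further conditioning on $\Omega$ therefore changes the block versions of the three bounds in (\ref{inner}) by $O(\log k)$.

For each fixed value of $\Omega$, the communication $\bU$ is deterministic. Concatenate many blocks, using prescribed values of $\Omega$ whose frequencies approach its law. For large $k$, this is a deterministic communication whose three bounds per sample are arbitrarily close to those in (\ref{inner}). Step 2 and the closedness of $C_{PK}$ finish the proof. \done

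\hd{Proof of Theorem 3:} Since $U$ is a function of $Y$ and also of $Z$, Theorem 2 shows that the stated region is achievable. For the converse, expansion into entropies verifies the identity
\[
\psi(J)=I(X\wedge Y,Z)-I(Y\wedge Z)+I(Y\wedge Z|J)+I(J\wedge Y,Z|X)+I(J\wedge X|Y,Z).
\]
Because $U$ is a common function, $\psi((J,U))$ is the expression (\ref{psi}) with every term conditioned on $U$. Applying the identity for each value of $U$ gives
\[
\psi((J,U))=I(X\wedge Y,Z|U)-I(Y\wedge Z|U)+I(Y\wedge Z|J,U)+I(J\wedge Y,Z|X,U)+I(J\wedge X|Y,Z).
\]
The last three terms vanish by (\ref{cond}), and Theorem 1 yields (\ref{cap}). \done

\hd{Proof of Corollary 1:} Draw $J$ from $P_{\Theta|S}$, independently of $(X,Y,Z)$ given $S$. By sufficiency, $(J,Y,Z)$ has the law of $(\Theta,Y,Z)$. Since $S$ is a function of $X$ and also of $(Y,Z)$, (\ref{cond}) holds with constant $U$. \done

\hd{Proof of Corollary 2:} Write $a(P)=I(X\wedge Y|Z)$ and $b(P)=I(X\wedge Z|Y)$ for the pmf $P$.

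(a) In Example 1, take $X=S$ and $p_{00}p_{11}>p_{01}p_{10}$, and embed this source in the given alphabets. Both $I(Y\wedge Z)$ and $I(Y\wedge Z|X)$ are positive, so the $J$ above satisfies
\[
\psi(J)<\min\{a+b,\ I(X\wedge Y,Z)\}.
\]
Extend $P_{J|XYZ}$ arbitrarily to all triples and hold it fixed. By continuity, the inequality persists for all nearby positive pmfs. For these, $U_{mcf}$ is constant, so the right side is the largest sum rate allowed by (\ref{ind}) and (\ref{old}).

(b) Almost every $P$ is positive, has $a,b>0$, and has minimal sufficient statistics equal to $Y$ and $Z$ themselves. The inner bound of \cite{YN} is then the triangle with vertices $(0,0)$, $(a,0)$, $(0,b)$. Fix a letter $y_0$ and put
\[
P_t(x,y,z)=P(x,y,z)\big[1+t\,(\mathbf 1\{y=y_0\}-P_Y(y_0))\big].
\]
For $|t|<1$, a channel from $Y$ produces a fair sign $U_1$ with posteriors $P_t$ and $P_{-t}$. Let $U_2=Z$ if $U_1=+$, and let $U_3=Y$ if $U_1=-$; otherwise these rvs are constant. By Theorem 2, the pair $(\frac12a(P_t),\frac12b(P_{-t}))$ is achievable. It lies outside the triangle if
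\[
b(P)a(P_t)+a(P)b(P_{-t})>2a(P)b(P).
\]
The two sides differ by $tf(P)+O(t^2)$, where $f(P)=\frac{d}{dt}\big[b(P)a(P_t)-a(P)b(P_t)\big]_{t=0}$. So a small $t$ of suitable sign works whenever $f(P)\ne0$.

The function $f$ is real-analytic on the open simplex, so it suffices to show that it is not identically zero. Take a positive $P$ with $a(P)>0$ and $I(X\wedge Z|Y=y_0)>0$. If $f\equiv0$, then $a(P_t)/b(P_t)$ is constant for $0\le t<1/P_Y(y_0)$. But as $t\to1/P_Y(y_0)$, we have $a(P_t)\to0$ and $b(P_t)\to I(X\wedge Z|Y=y_0)>0$, a contradiction. \done

\medskip
The proof of Theorem 4 needs a lemma. For a pmf $q=(q_0,q_1,q_2)$ of $(Y,Z)$ on $\{(0,0),(1,0),(0,1)\}$, put
\[
\alpha(q)=H_q(Y|Z),\qquad\beta(q)=H_q(Z|Y),\qquad\varphi(q)=h(q_0)-\tfrac1{22}\,q_0q_1q_2 .
\]

\hd{Lemma:} The functions $\varphi+\alpha$ and $\varphi+\beta$ are concave.

\hd{Proof:} By symmetry and continuity, it suffices to treat $\varphi+\beta$ at positive $q$. The second derivative of $h(q_0)+\beta(q)$ along a direction $d$ with $d_0+d_1+d_2=0$ is
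\[
-(\log e)\left[\frac{d_0^2}{q_0(1-q_0)}+\frac{(q_0d_2-q_2d_0)^2}{q_0q_2(q_0+q_2)}\right]\le-\mu,\qquad\text{where }\ \mu=\frac{d_0^2+(q_0d_2-q_2d_0)^2}{q_0}.
\]
The definition of $\mu$ gives, in turn, $|d_0|\le\sqrt{q_0\mu}$, $|d_2|\le2\sqrt{\mu/q_0}$ and $|d_1|\le3\sqrt{\mu/q_0}$. Hence the second derivative of $q_0q_1q_2$ has absolute value
\[
2\,|q_0d_1d_2+q_1d_0d_2+q_2d_0d_1|\le2(6+2+3)\mu=22\mu . \tag*{$\square$}
\]

\hd{Proof of Theorem 4(a):} Suppose that an achievable pair has $\Ry+\Rz=h_*$. We first show that the discussion must leave $\bY$ and $\bZ$ almost independent. We then show that no such discussion can attain this rate.

\emph{Step 1: consequences of the rate.} Secrecy and (\ref{basic}) give $I(K_1\wedge\bZ,K_2,\bF)=o(n)$ and $I(K_2\wedge\bY,K_1,\bF)=o(n)$. Hence $H(K_1,K_2|\bF)=nh_*+o(n)$. Both keys are functions of $(\bX,\bF)$, so
\[
nh_*=H(\bX)=I(\bX\wedge\bF)+H(K_1,K_2|\bF)+H(\bX|K_1,K_2,\bF).
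\]
The first and last terms on the right are therefore $o(n)$. Since $I(\bX\wedge\bY|K_1,\bF)\le I(K_2\wedge\bY|K_1,\bF)+H(\bX|K_1,K_2,\bF)$, and symmetrically for $\bZ$, we have
\begin{equation}\label{small}
I(\bX\wedge\bF)=o(n),\qquad I(\bX\wedge\bY|K_1,\bF)=o(n),\qquad I(\bX\wedge\bZ|K_2,\bF)=o(n).
\end{equation}

\emph{Step 2: $I(\bY\wedge\bZ|\bF)=o(n)$.} We use the copy device of Zhang and Yeung \cite{ZY}. Let $(\tilde\bY,\tilde\bZ)$ be a conditionally independent copy of $(\bY,\bZ)$ given $(\bX,\bF)$. Since $\bY+\bZ=\tilde\bY+\tilde\bZ=\bX$, we may define
\[
\bD=\bY\oplus\tilde\bY=\bZ\oplus\tilde\bZ .
\]
By conditional independence and (\ref{small}),
\[
I(\bD\wedge\bX|K_1,\bF)\le H(\bY,\tilde\bY|K_1,\bF)-2H(\bY|\bX,\bF)\le2I(\bX\wedge\bY|K_1,\bF)=o(n).
\]
Likewise $I(\bD\wedge\bX|K_2,\bF)=o(n)$. It follows that
\[
I(\bD\wedge K_1|\bF)\le I(K_2\wedge K_1|\bF)+I(\bD\wedge\bX|K_2,\bF)=o(n),
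\]
and so
\[
I(\bD\wedge\bX)\le I(\bF\wedge\bX)+I(\bD\wedge K_1|\bF)+I(\bD\wedge\bX|K_1,\bF)=o(n).
\]
But $D_i=1$ forces $X_i=1$, and the $X_i$ are independent with $\Pr\{X_i=1\}=\frac23$. Thus
\[
I(\bD\wedge\bX)\ge\sum_iI(D_i\wedge X_i)\ge\log\tfrac32\,\sum_i\Pr\{D_i=1\}.
\]
Consequently $\delta_n=\frac1n\sum_i\Pr\{D_i=1\}$ tends to zero, and
\[
H(\bY|\bX,\bF)=H(\bY|\tilde\bY,\bX,\bF)\le H(\bD)\le nh(\delta_n)=o(n).
\]
With (\ref{small}), this gives $H(\bY|K_1,\bF)=o(n)$. Hence
\[
I(\bY\wedge\bZ|\bF)\le I(K_1\wedge\bZ|\bF)+H(\bY|K_1,\bF)=o(n).
\]

\emph{Step 3: a second potential.} The conditioning and the concavity argument below follow the treatment of two-terminal interaction in \cite{MI,Ty}. Here we must also allow for the messages of $\cX$.

For a finite-valued rv $G$, let $Q_i^G$ be the conditional pmf of $(Y_i,Z_i)$ given $(G,Y^{i-1},Z_{i+1}^n)$. The chain rule gives
\begin{equation}\label{chain}
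H(\bY|\bZ,G)\le\sum_i\E\alpha(Q_i^G),\quad H(\bZ|\bY,G)\le\sum_i\E\beta(Q_i^G),\quad \sum_i\E I_{Q_i^G}(Y\wedge Z)\le I(\bY\wedge\bZ|G).
\end{equation}
Moreover, $\E(\alpha-\beta)(Q_i^G)=H(Y^i,Z_{i+1}^n|G)-H(Y^{i-1},Z_i^n|G)$. Summed over $i$, this telescopes to $H(\bY|G)-H(\bZ|G)=H(\bY|\bZ,G)-H(\bZ|\bY,G)$. We may therefore define
\[
\Lambda(G)=\sum_i\E(\varphi+\alpha)(Q_i^G)-H(\bY|\bZ,G)=\sum_i\E(\varphi+\beta)(Q_i^G)-H(\bZ|\bY,G).
\]
By the Lemma and Jensen's inequality, applied to each of the two forms,
\[
\Lambda(G,V)-\Lambda(G)\le\min\{I(V\wedge\bY|\bZ,G),\ I(V\wedge\bZ|\bY,G)\}.
\]
So messages from $\cY$ or $\cZ$ do not increase $\Lambda$. A message $F_t$ from $\cX$ increases it by at most $H(F_t|F^{t-1})=I(F_t\wedge\bX|F^{t-1})$, and these increments total at most $I(\bF\wedge\bX)=o(n)$. Since $\Lambda(\emptyset)=n\varphi(\frac13,\frac13,\frac13)$, we obtain from (\ref{chain}) that
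\begin{equation}\label{pot}
\sum_i\E\varphi(Q_i^{\bF})\le\Lambda(\bF)\le n\big(h_*-\tfrac1{594}\big)+o(n).
\end{equation}

\emph{Step 4: the contradiction.} If $I_q(Y\wedge Z)=0$, then $q_1q_2=0$, and so $(\alpha+\beta)(q)=h(q_0)=\varphi(q)$. By compactness, for each $\eta>0$ there is a finite $\lambda\ge0$ such that
\[
(\alpha+\beta)(q)\le\varphi(q)+\eta+\lambda I_q(Y\wedge Z)\quad\text{for all }q.
\]
Using (\ref{basic}), (\ref{chain}), Step 2 and (\ref{pot}),
\[
nh_*\le H(\bY|\bZ,\bF)+H(\bZ|\bY,\bF)+o(n)\le\sum_i\E(\alpha+\beta)(Q_i^{\bF})+o(n)\le n\big(h_*-\tfrac1{594}+\eta\big)+o(n).
\]
This fails for $\eta<\frac1{594}$ and large $n$. \done

\hd{Proof of Theorem 4(b):} The pair $(Y',Z')$ will be a one-time truth table in the sense of \cite{IKMOP}. Let $\rho$, $\sigma$, $C$ and the four entries $M(i,j)$, $i,j\in\{0,1\}$, be independent fair bits, independent of the source. Put
\[
T(0,0)=C,\qquad T(0,1)=0,\qquad T(1,0)=T(1,1)=1,
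\]
\[
N(i,j)=M(i,j)\oplus T(i\oplus\rho,\,j\oplus\sigma),\qquad Y'=(\rho,M),\qquad Z'=(\sigma,N).
\]
For each sample, $\cY$ announces $A=Y\oplus\rho$ and $\cZ$ announces $B=Z\oplus\sigma$. They then announce $M(A,B)$ and $N(A,B)$, so everyone learns $U=M(A,B)\oplus N(A,B)=T(Y,Z)$.

All that $\cZ$ observes or hears is a function of $(Z,U)$ and $(A,\sigma,N)$. Given $(Y,Z,C)$, the latter triple is a bijective image of $(\rho,\sigma,M)$. It is therefore uniform, and independent of $(Y,Z,C)$. Similarly, all that $\cY$ observes or hears is a function of $(Y,U)$ and $(\rho,B,M)$, and this triple is independent of $(Y,Z,C)$.

The bit $U$ is fair, and $\Pr\{X=1|U\}=\frac23$. If $U=1$, then $Z=0$ and $X=Y$. If $U=0$, then $Y=0$ and $X=Z$.

Fix $\eta\in(0,\frac12)$ and let $m=\lfloor n(\frac12-\eta)\rfloor$. With probability tending to one, at least $m$ samples have $U=1$. On this event, the values of $X$ at the first $m$ such samples are known to $\cX$ and $\cY$. They are i.i.d.\ Bernoulli($\frac23$) and independent of everything available to $\cZ$. Let the first key be the index of this string in a typical set of size at most $2^{m(h_*+\eta)}$, with a fixed value if the event fails or the string is atypical. This key leaks at most one bit and has entropy at least $mh_*-o(n)$.

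The samples with $U=0$ give the second key in the same way. Letting $\eta\to0$ shows that $(h_*/2,h_*/2)$ is achievable. \done

\end{document}
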